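\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Optimal dimension approximation for SRB measures]
{Optimal dimension approximation for hyperbolic SRB measures of arbitrary stable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{37C45, 37D25, 37D20}
\keywords{Hausdorff dimension, SRB measures, horseshoes, Lyapunov dimension}

\begin{abstract}
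Let $\mu$ be an ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism, with $s$ negative Lyapunov exponents. Wang, Qu and Cao asked whether the Hausdorff dimensions of Katok's horseshoes converge to $\dim_H\mu$, and proved that they do if $s=1$. We show that for every $s$ the limit values lie between $\dim_H\mu$ and the Lyapunov dimension of $\mu$, so that the error lies in $[0,s-1]$, and that this bound is optimal. On every closed manifold of dimension $s+1\geq3$ there are $C^\infty$ examples in which every approximating sequence has an error as close to $s-1$ as we please. For every unstable dimension, every $s\geq2$ and every finite $r$, convergence also fails for the SRB measure of some uniformly hyperbolic attractor of class $C^r$.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up a question of Wang, Qu and Cao \cite{WQC}. Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$, and $\mu$ is an ergodic hyperbolic {\it SRB measure}. Thus its Lyapunov exponents, repeated according to multiplicity, are
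\[
\lambda_1\geq\dots\geq\lambda_u>0>\lambda_{u+1}\geq\dots\geq\lambda_d
\]
with $u\geq1$, and its conditional measures on unstable manifolds are absolutely continuous. We put $s=d-u$. One has $h_\mu(f)=\lambda_1+\dots+\lambda_u$ by \cite{LS}, and hence $\lambda_1+\dots+\lambda_d\leq0$ by Ruelle's inequality for $f^{-1}$.

A {\it horseshoe} is an infinite, totally disconnected, transitive and locally maximal hyperbolic set. We call a sequence of horseshoes $\Lambda_n$ a {\it Katok sequence} for $\mu$ if $\htop(f|_{\Lambda_n})\to h_\mu(f)$ and if, for every choice of ergodic measures $\nu_n$ on $\Lambda_n$, the measures $\nu_n$ converge to $\mu$ in the weak$^*$ topology and their Lyapunov exponents converge to those of $\mu$. Such sequences exist by the work of Katok \cite{K80} and of Avila, Crovisier and Wilkinson \cite{ACW}.

On surfaces, Mendoza \cite{Men} showed that the dimensions of the unstable slices of these horseshoes tend to one. Wang, Qu and Cao \cite{WQC} proved that in general they tend to $u$. They asked whether the dimensions of the horseshoes themselves tend to $\dim_H\mu$, and proved this when $s=1$. Cao, Wang and Zhao \cite{CWZ} obtained the same convergence for hyperbolic measures, not necessarily SRB, that have only two distinct exponents.

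Our first result places no restriction on $s$ or on the exponents. Define
\begin{gather*}
\dim_L\mu=\max\big\{t\in[0,d]:\ \lambda_1+\dots+\lambda_{[t]}+(t-[t])\lambda_{[t]+1}\geq0\big\},\\
D_0(\mu)=u+\frac{h_\mu(f)}{|\lambda_d|},\qquad
\Delta(\mu)=\sum_{i=u+1}^{d}\Big(1-\frac{\lambda_i}{\lambda_d}\Big).
\end{gather*}
The first number is the {\it Lyapunov dimension} of Kaplan and Yorke. Note that $0\leq\Delta(\mu)\leq s-1$.

\begin{Main}\label{A}
Let $\mu$ be an ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism. Every Katok sequence for $\mu$ satisfies
\begin{align*}
D_0(\mu)\leq\dim_H\mu&\leq\liminf_{n\to\infty}\dim_H\Lambda_n\\
&\leq\limsup_{n\to\infty}\ubd\Lambda_n\leq\dim_L\mu\leq D_0(\mu)+\Delta(\mu).
\end{align*}
In particular, all limit values of $\dim_H\Lambda_n-\dim_H\mu$ belong to $[0,\Delta(\mu)]$. Moreover $\dim_H\Lambda_n\to\dim_H\mu$ whenever $\dim_H\mu=\dim_L\mu$. This is the case if the negative exponents are all equal, or if the exponents have sum zero.
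\end{Main}

Theorem \ref{A} is a short consequence of known results, the most recent being the semicontinuity theorem of Liao, Tao, Tong and Yang \cite{LTTY}. The main point of the paper is that it cannot be improved.

It is well known that $\dim_H\mu$ can be smaller than $\dim_L\mu$, for instance for product systems \cite{GH}, although equality holds for typical members of many families (see \cite{GPU}, and \cite{LPTX} for repellers). This does not answer the question of \cite{WQC}, because products of horseshoes lose as much dimension as the product measure does. We construct SRB measures whose loss of dimension is shared by no approximating sequence at all.

Say that compact invariant sets $\Lambda_n$ {\it approximate $\mu$ in entropy} if they carry ergodic measures $\nu_n$ with $\nu_n\to\mu$ and $h_{\nu_n}(f)\to h_\mu(f)$. Every Katok sequence has this property. For $0<\varepsilon<1$ we call $\mu$ {\it $\varepsilon$-extremal} if
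\begin{enumerate}[(i)]
\item $\dim_H\mu-D_0(\mu)<\varepsilon\,(\dim_L\mu-D_0(\mu))$;
\item $\liminf_n\dim_H\Lambda_n\geq\dim_L\mu$ for every sequence of compact invariant sets that approximate $\mu$ in entropy.
\end{enumerate}
For such a measure, Theorem \ref{A} shows that every Katok sequence satisfies
\[
\lim_{n\to\infty}\dim_H\Lambda_n=\dim_L\mu>\dim_H\mu .
\]

\begin{Main}\label{B}
Let $M$ be any closed manifold of dimension $d\geq3$, and let $\theta,\varepsilon\in(0,1)$. There is a $C^\infty$ diffeomorphism of $M$ with an $\varepsilon$-extremal ergodic hyperbolic SRB measure $\mu$ such that $u=1$ and $\lambda_2=\dots=\lambda_{d-1}=\theta\lambda_d$. If $\theta\leq c_0/(d-2)$, where $c_0>0$ is an absolute constant, then every Katok sequence for $\mu$ satisfies
\[
\lim_{n\to\infty}\dim_H\Lambda_n-\dim_H\mu>(1-\varepsilon)\Delta(\mu)=(1-\varepsilon)(1-\theta)(s-1).
\]
\end{Main}

So the error bound $s-1$ is optimal for every $s$, and convergence can fail when the negative exponents are arbitrarily close to being equal. The next theorem shows that uniform hyperbolicity does not restore convergence, whatever the unstable dimension.

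\begin{Main}\label{C}
Let $u\geq1$, $s\geq2$ and $r\geq2$ be integers, and let $\theta,\varepsilon\in(0,1)$. There is a $C^r$ diffeomorphism of $\T^{u+s}$ with a mixing uniformly hyperbolic attractor whose SRB measure is $\varepsilon$-extremal, has $u$ positive exponents, and satisfies $\lambda_{u+1}=\dots=\lambda_{d-1}=\theta\lambda_d$.
\end{Main}

Together, Theorems \ref{A} and \ref{C} answer the question for every pair $(u,s)$.

\begin{MainCor}
Fix $u,s\geq1$. The following statement is true if and only if $s=1$: every ergodic hyperbolic SRB measure of a $C^{1+\alpha}$ diffeomorphism with $u$ positive and $s$ negative exponents has a Katok sequence with $\dim_H\Lambda_n\to\dim_H\mu$.
\end{MainCor}

In our examples no single sequence of hyperbolic sets satisfies the conclusions of both main theorems of \cite{WQC}; see Remark \ref{slices}. We make no claim about sequences that lose a definite amount of entropy. We do not know whether an example can be real analytic, or both $C^\infty$ and uniformly hyperbolic.

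The examples are skew products $(p,y)\mapsto(g(p),\gamma y+\phi(p))$ over a hyperbolic attractor, of the kind studied by Kaplan, Mallet-Paret and Yorke \cite{KMY}. There are two ideas. The first is to let the fibre record the position of $p$ only when the orbit of $p$ is about to avoid some small open set for a very long time. For the SRB measure this is rare, so the fibre adds almost nothing to its dimension. On a proper closed invariant subset it happens at every step, so the fibre adds as much as it can. To prove the latter we use random translations, as in \cite{F88,JPS}. One choice of parameters has to serve all measures at once; results of that type for iterated function systems are due to B\'ar\'any, Simon and \'Spiewak \cite{BSS}.

The forcing just described is a sum of indicator functions, and it is discontinuous because unstable leaves are connected. The second idea is to push the discontinuities forward by the dynamics until they disappear near a null invariant set. The price is a change of fibre coordinate that does not affect dimension. In Theorem \ref{B} the null set is a fixed point, and we reach class $C^\infty$ by blowing it up with a slow radial coordinate, in the spirit of Katok's slow-down construction \cite{K79}.

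Section 2 collects the results that we quote and describes the attractors used as bases. Section 3 contains the proofs.

\section{Preliminaries}

The letter $C$ denotes positive constants that may change from line to line, and $a\asymp b$ means $C^{-1}b\leq a\leq Cb$.

\subsection{Hausdorff dimension}
We write $\dim_H$ and $\ubd$ for Hausdorff and upper box dimension, and $\dim_H\nu=\inf\{\dim_HZ:\nu(Z)=1\}$. Hausdorff dimension is countably stable and does not increase under locally Lipschitz maps. The next two facts can be found in \cite{F}.

\begin{Prop}\label{basic}
\begin{enumerate}[$(1)$]
\item $\dim_H(Y\times Z)\leq\dim_HY+\ubd Z$.
\item If $Z$ carries a nonzero finite measure $\nu$ such that
$(\nu\times\nu)\{(x,y):d(x,y)\leq e^{-\tau}\}\leq Ce^{-t\tau}$
for all large integers $\tau$, then $\dim_HZ\geq t$.
\end{enumerate}
\end{Prop}

\subsection{Entropy, exponents and dimension}
Let $\nu$ be an ergodic hyperbolic measure with distinct positive exponents $\chi_1>\dots>\chi_k$. Let $d_j$ be the total multiplicity of $\chi_1,\dots,\chi_j$, and let $h^{d_j}_\nu$ be the entropy of $\nu$ along the strong unstable manifolds of dimension $d_j$. With $d_0=0$ and $h^0_\nu=0$, set
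\[
\dim^+(f,\nu)=\sum_{j=1}^k\frac{h_\nu^{d_j}-h_\nu^{d_{j-1}}}{\chi_j}.
\]

\begin{Thm}[\cite{LY,BPS}]\label{LYthm}
One has $0\leq h_\nu^{d_j}-h_\nu^{d_{j-1}}\leq(d_j-d_{j-1})\chi_j$, $h_\nu^{d_k}=h_\nu(f)$, and
\[
\dim_H\nu=\dim^+(f,\nu)+\dim^+(f^{-1},\nu).
\]
If $f$ is $C^2$ and $h_\nu(f)$ is the sum of the positive exponents, then $\nu$ is SRB.
\end{Thm}

\begin{Thm}[\cite{LTTY}]\label{usc}
Let ergodic measures $\nu_n$ converge to $\nu$, and suppose that the sum of the $d_j$ largest exponents of $\nu_n$ converges to that of $\nu$. Then $h^{d_j}_{\nu_n}$ is defined for large $n$, and $\limsup_n h^{d_j}_{\nu_n}\leq h^{d_j}_\nu$.
\end{Thm}

Theorem \ref{usc} is used only for the second inequality of Theorem \ref{A}. For a linear map $T$ with singular values $a_1\geq\dots\geq a_d$ and for $0<t<d$, put $\varphi^t(T)=a_1\cdots a_{[t]}\,a_{[t]+1}^{t-[t]}$. The following is Gelfert's version of the Douady--Oesterl\'e bound.

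\begin{Thm}[\cite{Gel}]\label{DO}
If $\Lambda$ is compact and invariant and $\max_{x\in\Lambda}\varphi^t(D_xf^N)<1$ for some $N\geq1$, then $\ubd\Lambda\leq t$.
\end{Thm}

\subsection{Hyperbolic attractors, Markov partitions and Gibbs measures}\label{bases}
Let $g$ be a $C^\infty$ diffeomorphism of a closed manifold $N$ of dimension $u+1$. Let $X$ be a mixing hyperbolic attractor of $g$ with $\dim E^s=1$. Thus $X=\bigcap_{n\geq0}g^n(V)$ for an open set $V$ with $g(\overline V)\subset V$, called a {\it trapping region}. Let $Q\subsetneq X$ be nonempty, compact and invariant. A compact set $\Gamma\subset N$ is {\it attracted to $Q$} if $\max_{p\in\Gamma}d(g^np,Q)\to0$ as $n\to+\infty$. We call $(g,X,Q)$ a {\it base} if:
\begin{enumerate}[({B}1)]
\item near $X$ the local stable manifolds are plaques of a $C^\infty$ foliation, and they meet $X$ in totally disconnected sets;
\item there is $h>0$ such that $|\det Dg^n|_{E^u}|\asymp e^{nh}$ on $X$ for $n\geq0$;
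\item each $p\in X$ has arbitrarily small compact neighborhoods in $W^u(p)$ whose boundaries are attracted to $Q$.
\end{enumerate}

We recall some standard facts \cite{Bow,KH}. By (B2), the SRB measure $m$ of $X$ is its unique measure of maximal entropy. It has full support and entropy $h$. Invariant measures on $X$ whose entropies tend to $h$ converge to $m$, and $X$ has proper compact invariant subsets with entropy arbitrarily close to $h$. We denote the negative exponent of $m$ by $-\chi$. By Theorem \ref{LYthm}, $h\leq\chi$ and $\dim_Hm=u+h/\chi$.

Fix a small $\delta>0$ and a Markov partition $\mathcal R$ of $X$ of diameter less than $\delta$. Its boundary is the union of two closed nowhere dense sets $\partial^s\mathcal R$ and $\partial^u\mathcal R$, which are forward and backward invariant respectively. Let $X^*$ be the set of points whose orbits miss this boundary. For $p\in X^*$, let $R_n(p)$ consist of the points of $X^*$ with the same itinerary as $p$ from time $-n$ to time $n$. The diameters of these cylinders decay exponentially, uniformly in $p$. For all $\rho>0$ and $j\geq0$,
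\begin{gather}
m(R_n(p))\asymp e^{-2nh},\label{gibbs}\\
m\{p':\ d(p,p')\leq\rho,\ d(g^{-i}p,g^{-i}p')\leq2\delta\text{ for }0\leq i\leq j\}\leq C\rho^ue^{-hj}.\label{tube}
\end{gather}
Here \eqref{gibbs} is the Gibbs property. For \eqref{tube}, take a rectangle of size comparable to $\delta$ that contains $X\cap B(p,3\delta)$. Its unstable plaques that meet the set in question lie in a Bowen ball of length $j$ for $g^{-1}$, so their union has measure at most $Ce^{-hj}$. The conditional measures on the plaques have bounded densities, which gives the factor $\rho^u$.

Each of $Q$, $\partial^s\mathcal R$ and $\partial^u\mathcal R$ has measure $0$ or $1$ for every ergodic measure. These sets are closed and $m$-null. Hence every ergodic $\nu$ close enough to $m$ satisfies
\begin{equation}\label{null}
\nu(X^*)=1,\qquad \nu(\Gamma)=0\ \text{ for every $\Gamma$ attracted to $Q$}.
\end{equation}
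For the second equality, note that the recurrent points of $\Gamma$ belong to $Q$.

\subsection{The DA and Plykin attractors}\label{examples}
Let $A$ be a hyperbolic automorphism of $\T^{u+1}$ whose stable space $E^s$ is a line. One exists for every $u\geq1$: take the inverse square of the companion matrix of $x^{u+1}-x^u-\dots-1$. Smale's DA construction turns the origin into a source by a local push along $E^s$; see \cite{Sm}, \cite[\S17.2]{KH} and \cite{GZ}. The result is a $C^\infty$ diffeomorphism of the form $g=A+w$, with $w:\T^{u+1}\to E^s$. It has a mixing hyperbolic attractor $X$ that is locally the product of a $u$-disc and a Cantor set. The stable foliation is linear and $Dg$ acts transversally to it as $A$ does, so (B1) and (B2) hold.

Condition (B3) holds with $Q=\bigcap_{n\geq0}g^n(\partial^s\mathcal R)$. Indeed, let $T(p)$ be the union of the sets $W^u_{\rm loc}(p)\cap R$ over all $R\in\mathcal R$ containing $p$. It is a neighborhood of $p$ in $W^u(p)$ with boundary in $\partial^s\mathcal R$, and the neighborhoods $g^{-n}T(g^np)$ shrink to $p$.

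When $u=1$ one can perform this construction symmetrically at the four fixed points of $-\mathrm{id}$ and pass to the quotient. This gives the Plykin attractor on $S^2$ \cite[\S17.2]{KH}, which again satisfies (B1) and (B2). We make the four modifications so close to these points that some other periodic orbit of $A$ is not affected. After passing to an iterate, $g$ preserves orientation and has a fixed point $q\in X$ near which it reads
\begin{equation}\label{linear}
g(x,z)=(Lx,L^{-1}z),\qquad L>1 .
\end{equation}
Since $W^s(q)$ crosses every unstable arc of $X$, the triple $(g,X,\{q\})$ is a base.

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{A}}
Theorem \ref{LYthm} and the entropy formula give $\dim^+(f,\mu)=u$ and $\dim^+(f^{-1},\mu)\geq h_\mu(f)/|\lambda_d|$. Hence $\dim_H\mu\geq D_0(\mu)$. If the exponents have sum zero, they also give $\dim^+(f^{-1},\mu)=s$, so that $\dim_H\mu=d=\dim_L\mu$.

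By definition, $\dim_L\mu=u+\sum_{i>u}c_i$ for some $c_i\in[0,1]$ with $\sum_{i>u}c_i|\lambda_i|=h_\mu(f)$. Therefore
\[
\dim_L\mu=D_0(\mu)+\sum_{i>u}c_i(1-\lambda_i/\lambda_d)\leq D_0(\mu)+\Delta(\mu).
\]

Let $\nu_n$ be the measure of maximal entropy of $\Lambda_n$, and let $\chi_j$ and $d_j$ refer to $\mu$. Group the positive exponents of $\nu_n$ according to their limits $\chi_j$, and sum by parts. This gives
\[
\dim^+(f,\nu_n)=\frac{h_{\nu_n}(f)}{\chi_k}-\sum_{j=1}^{k-1}\Big(\frac1{\chi_{j+1}}-\frac1{\chi_j}\Big)h^{d_j}_{\nu_n}+o(1).
\]
The same identity holds for $\mu$ without the error term. The coefficients in the sum are positive, so Theorem \ref{usc} yields $\liminf_n\dim^+(f,\nu_n)\geq\dim^+(f,\mu)$. The same argument applies to $f^{-1}$. Hence $\liminf_n\dim_H\Lambda_n\geq\liminf_n\dim_H\nu_n\geq\dim_H\mu$.

The upper bound is trivial if $\dim_L\mu=d$, so let $\dim_L\mu<t<d$. By the convergence of the exponents there is $c>0$ such that, for large $n$, every ergodic measure $\nu$ on $\Lambda_n$ satisfies
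\[
\lim_{N\to\infty}\frac1N\int\log\varphi^t(D_xf^N)\,d\nu\leq-c .
\]
For a sub-additive sequence of continuous functions, the growth rate of the maximum is the supremum of the growth rates for ergodic measures \cite{Sch}. So Theorem \ref{DO} applies and gives $\ubd\Lambda_n\leq t$. This proves the chain of inequalities, and the other assertions follow from it. \qed

\subsection{Removing the discontinuities of a step function}
Fix a base $(g,X,Q)$. Let $\mathcal F$ be the set of bounded Borel functions $\psi:N\to\R$ with the following property: outside some compact set attracted to $Q$, the function $\psi$ is $C^\infty$ and each of its derivatives is bounded. This is an algebra, invariant under composition with $g^{\pm1}$. We call a subset of $X$ a {\it step set} if its indicator function on $X$ is the restriction of a member of $\mathcal F$. The step sets form a $g$-invariant Boolean algebra.

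\begin{Lem}\label{step}
Every $p\in X$ has arbitrarily small neighborhoods in $X$ that are step sets.
\end{Lem}

\begin{proof}
Take a chart $(x,z)\in\R^u\times\R$ centered at $p$ in which the stable plaques are vertical. By (B1) there is a smooth function $\xi(z)$ with small support, equal to $1$ near $0$, that takes only the values $0$ and $1$ near $\{z:(0,z)\in X\}$. By compactness, $\xi(z)\in\{0,1\}$ for all $(x,z)\in X$ with $|x|$ small.

Let $T\subset\R^u$ be the projection of a sufficiently small neighborhood given by (B3). The restriction of $\mathbf 1_T(x)\xi(z)$ to $X$ is the indicator function of a small neighborhood of $p$. Outside $\partial T\times\supp\xi$, the function $\mathbf 1_T(x)\xi(z)$ is smooth with bounded derivatives. This exceptional set lies in the local stable manifolds of a set attracted to $Q$, so it is attracted to $Q$ as well.
\end{proof}

\begin{Lem}\label{smooth}
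Let $0<\gamma<1<L$, and suppose that $\|Dg^{-1}\|\leq L$ on a neighborhood of $Q$. For every $\psi\in\mathcal F$ there are $C^\infty$ functions $\phi_n$ $(n\geq0)$, a bounded function $U$, and a compact set $\Sigma\supset Q$ attracted to $Q$, such that:
\begin{enumerate}[$(1)$]
\item $\|\phi_n\|_{C^k}\leq C_k(\gamma L^k)^n$ for all $n,k\geq0$;
\item the function $\phi=\sum_n\phi_n$ equals $\psi+U\circ g-\gamma U$;
\item $U$ is $C^\infty$ on $N\setminus\Sigma$;
\item if $Q=\{q\}$ and \eqref{linear} holds, then $d(p,q)\asymp L^{-n}$ for $p\in\supp\phi_n$.
\end{enumerate}
\end{Lem}

We call $\phi$ a {\it smoothing} of $\psi$. By (1), it is of class $C^r$ if $\gamma L^r<1$. By interpolation, it is $a$-H\"older whenever $0<a<1$ and $\gamma L^a<1$.

\begin{proof}
Let $\Gamma$ be an exceptional compact set for $\psi$, enlarged so as to contain $Q$. Let $\Omega_n$ be the open $L^{-n}$-neighborhood of $g^n\Gamma$. For $n\geq1$ choose a smooth function $\zeta_n$ supported in $\Omega_n$, equal to $1$ within distance $L^{-n}/2$ of $g^n\Gamma$, and with $\|\zeta_n\|_{C^k}\leq C_kL^{kn}$. Put $\zeta_0=1$ and
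\[
\phi_n=\gamma^n(\zeta_n-\zeta_{n+1}\circ g)\cdot(\psi\circ g^{-n}),\qquad
U=-\sum_{n\geq1}\gamma^{n-1}\zeta_n\cdot(\psi\circ g^{-n}).
\]
Substitution gives (2). The set $\Sigma=\bigcup_{n\geq0}g^n\Gamma$ is compact and attracted to $Q$. Outside $\Sigma$ the series for $U$ is locally finite and has smooth terms, which gives (3).

There is $c>0$ such that $\zeta_n-\zeta_{n+1}\circ g$ vanishes within distance $cL^{-n}$ of $g^n\Gamma$. Hence $\phi_n$ is $C^\infty$ on $N$. For all $n$ beyond some $n_0$ we have $\|Dg^{-1}\|\leq L$ on $\Omega_n$. For these $n$ it follows that $g^{-1}\Omega_{n+1}\subset\Omega_n$ and $\supp\phi_n\subset\Omega_n$.

Let $a_k(n)$ be the supremum over $\Omega_n$ of the norm of the $k$-th covariant derivative of $g^{-n}$. Then $a_1(n)\leq CL^n$. Suppose that $k\geq2$ and that $a_i(n)\leq C_iL^{in}$ for $i<k$. Apply the chain rule to $g^{-j-1}=g^{-1}\circ g^{-j}$ at a point of $\Omega_n$. For $j<n-n_0$, each step multiplies the norm of the $k$-th derivative by at most $L$ and adds products of lower derivatives, which by the same induction are $O(L^{kj})$. Since $L<L^k$, we get $a_k(n)\leq C_kL^{kn}$. Leibniz's rule now gives (1).

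In the situation of (4), $g^n\Gamma$ contains $q$, and for large $n$ it lies in the local stable manifold of $q$. So $g^n\Gamma\subset B(q,CL^{-n})$, and (4) follows from the bounds on $\supp\phi_n$ obtained above.
\end{proof}

\subsection{The dimension of the invariant graph}
Fix a base, a number $L$ as in Lemma \ref{smooth}, an integer $s\geq2$ and $\theta\in(0,1)$. Assume that
\[
\gamma=e^{-\theta\chi}<\tfrac12 .
\]
For a continuous $\phi:N\to\R^{s-1}$ and $p\in X$, put
\[
W(p)=\sum_{j\geq1}\gamma^{j-1}\phi(g^{-j}p),\qquad\Phi(p)=(p,W(p)).
\]
Then $W\circ g=\gamma W+\phi$. We use the maximum metric on $N\times\R^{s-1}$. Set
\begin{equation}\label{D}
\begin{aligned}
D&=u+\min\Big\{\frac h\chi+(s-1)(1-\theta),\ \frac h{\theta\chi}\Big\}\\
&=u+\frac h\chi+(1-\theta)\min\Big\{s-1,\ \frac h{\theta\chi}\Big\}.
\end{aligned}
\end{equation}

\begin{Prop}\label{graph}
For every $\varepsilon'>0$ there is a sequence $\phi^{(1)},\phi^{(2)},\dots$ of smoothings with the following property. Given any numbers $b_i>0$, there are vectors $v_i\in\R^{s-1}$ with $|v_i|\leq b_i$ such that $\phi=\sum_i\phi^{(i)}v_i$ converges uniformly and:
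\begin{enumerate}[\rm(a)]
\item $\dim_H\Phi(Y)\leq u+h/\chi+\varepsilon'$ for some Borel set $Y\subset X\setminus Q$ with $m(Y)>0$;
\item $\liminf_i\dim_H\Phi(K_i\setminus Q)\geq D$ for every sequence of compact invariant sets $K_i\subset X$ with $\htop(g|_{K_i})\to h$.
\end{enumerate}
\end{Prop}

\begin{proof}
{\it Step 1. The random function $\phi$.}
By Lemma \ref{step} there is a finite partition $\mathcal P$ of $X$ into step sets of diameter less than $\delta$. There are also step sets $O_1,O_2,\dots$ of positive $m$-measure such that every nonempty open subset of $X$ contains one of them. Put
\begin{align*}
A_k&=\{p\in X:\ g^jp\notin O_k\text{ for }0\leq j<n_k\},\\
\mathcal A_k&=\{A_k\cap P:P\in\mathcal P\}\cup\{X\setminus A_k\}.
\end{align*}
By ergodicity, $m(A_k)\to0$ as $n_k\to\infty$. We choose $n_k$ so large that
\begin{equation}\label{rare}
m(A_k)<2^{-k},\qquad H_m(\mathcal A_k)<2^{-k}\varepsilon'|\log\gamma| .
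\end{equation}

Each $A_k\cap P$ is a step set. Lemma \ref{smooth} provides a smoothing $\phi_{k,P}$ and a bounded function $U_{k,P}$ with
\[
\phi_{k,P}=\mathbf 1_{A_k\cap P}+U_{k,P}\circ g-\gamma U_{k,P}\quad\text{on }X.
\]
The $\phi_{k,P}$, enumerated in any order, are the functions $\phi^{(i)}$. For each $k$, all the $U_{k,P}$ are smooth outside one compact set $\Sigma_k\supset Q$ attracted to $Q$. By \eqref{null} there is a compact set $Y_0\subset X\setminus\bigcup_k\Sigma_k$ with $m(Y_0)>0$. Each $U_{k,P}$ is Lipschitz on $Y_0$.

Fix $a\in(0,1)$ with $\gamma L^a<1$ and $\gamma\Lip(g^{-1})^a<1$. Choose $\epsilon_k>0$ small enough to respect the bounds $b_i$ and to ensure that
\[
\sum_{k,P}\epsilon_k\big(1+\|\phi_{k,P}\|_{C^a}+\sup|U_{k,P}|+\Lip(U_{k,P}|_{Y_0})\big)<\infty .
\]
Let the $v_{k,P}$ be independent random vectors, with $v_{k,P}$ uniformly distributed in $[0,\epsilon_k]^{s-1}$. Define
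\[
\phi=\sum_{k,P}\phi_{k,P}\,v_{k,P},\qquad
\psi=\sum_{k,P}\mathbf 1_{A_k\cap P}\,v_{k,P},\qquad
U=\sum_{k,P}U_{k,P}\,v_{k,P}.
\]
Then $W$ is $a$-H\"older, uniformly in the parameters, and $U$ is Lipschitz on $Y_0$. Telescoping gives
\begin{equation}\label{split}
W=\widetilde W+U,\qquad\text{where}\quad\widetilde W=\sum_{j\geq1}\gamma^{j-1}\psi\circ g^{-j}.
\end{equation}
We show that (a) holds for all parameters and that (b) holds almost surely.

\smallskip
{\it Step 2. Proof of {\rm(a)}.}
By \eqref{rare}, almost every point lies in finitely many $A_k$. So $\mathcal A=\bigvee_k\mathcal A_k$ is countable modulo $m$, and $H_m(\mathcal A)<\varepsilon'|\log\gamma|$. By the Shannon--McMillan--Breiman theorem there are a set $Y\subset Y_0$ of positive measure and an integer $n_0$ with the following property: for $n\geq n_0$, every atom of $\bigvee_{j=1}^ng^j\mathcal A$ that meets $Y$ has measure at least $\gamma^{\varepsilon'n}$. Removing a null set, we may assume that $\dim_HY\leq u+h/\chi$.

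There are at most $\gamma^{-\varepsilon'n}$ such atoms, and $\widetilde W$ oscillates by at most $C\gamma^n$ on each. Thus $\ubd\widetilde W(Y)\leq\varepsilon'$. By \eqref{split}, $\Phi(Y)$ lies in the image of $Y\times\widetilde W(Y)$ under the Lipschitz map $(p,y)\mapsto(p,y+U(p))$. Proposition \ref{basic}(1) gives (a).

\smallskip
{\it Step 3. Counting close pairs.}
For a large integer $\tau$ put $\rho=e^{-\tau}$ and $n=J\tau$. Here $J\geq1/(\theta\chi)$ is a fixed integer, so large that $\operatorname{diam}\Phi(R_n(p))\leq\rho$ for all $p\in X^*$, all parameters and all large $\tau$.

Fix integers $k,l\geq1$ and a rational number $\eta>0$. In this step, constants may depend on $k,l,\eta$ but not on $\tau$. Let $G=G(k,l,\eta)$ be the set of $p\in X^*$ whose full orbit misses $O_k$ and which satisfy
\[
d(p,\Sigma_k)\geq1/l,\qquad\|D_pg^{-i}|_{E^s}\|\leq l\,e^{i(\chi+\eta)}\quad\text{for all }i\geq0 .
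\]
Form a set $E_\tau\subset G$ by choosing one point of $G$ in each cylinder $R_n(\cdot)$ that meets $G$. This set does not depend on the parameters, and $\#E_\tau\leq Ce^{2nh}$ by \eqref{gibbs}. We estimate
\[
\mathcal N_\tau=\#\{(p,p')\in E_\tau\times E_\tau:\ d(\Phi(p),\Phi(p'))\leq3\rho\}.
\]

Let $p,p'\in E_\tau$ with $d(p,p')\leq3\rho$. Let $j=j(p,p')$ be the largest integer in $[0,n]$ such that $d(g^{-i}p,g^{-i}p')\leq\delta$ for $0\leq i\leq j$. We need three estimates.

First, $p$ is joined to $p'$ by a stable arc followed by an unstable path, both of length at most $C\rho$. The unstable path is contracted by backward iteration. By bounded distortion, the $i$-th preimage of the stable arc has length at most $C\rho\,e^{i(\chi+\eta)}$, as long as this number is small. Hence
\begin{equation}\label{jlow}
j\geq\frac{\tau}{\chi+\eta}-C .
\end{equation}

Second, fix $p$ and $j$. The cylinders $R_n(p')$ with $j(p,p')=j$ are disjoint, and they lie in the set appearing in \eqref{tube}, with $4\rho$ in place of $\rho$. By \eqref{gibbs} and \eqref{tube}, the number of such $p'$ is at most
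\begin{equation}\label{count}
Ce^{2nh}\rho^ue^{-hj}.
\end{equation}

Third, we claim that
\begin{equation}\label{prob}
\mathbb P\big(|W(p)-W(p')|\leq3\rho\big)\leq C\min\{1,(\rho\gamma^{-j})^{s-1}\}.
\end{equation}
If $j=n$ then $\rho\gamma^{-j}\geq1$ and there is nothing to prove. Otherwise there is a least $i$, with $1\leq i\leq j+1$, such that $g^{-i}p$ and $g^{-i}p'$ lie in different elements of $\mathcal P$. Let $P$ be the element containing $g^{-i}p$, and condition on all parameters except $v=v_{k,P}$. Both orbits stay in $A_k$ at all times. So \eqref{split} gives
\[
W(p)-W(p')=c\,v+\big(U_{k,P}(p)-U_{k,P}(p')\big)v+w,
\]
where $w$ does not depend on $v$ and
\[
c=\sum_{t\geq1}\gamma^{t-1}\big(\mathbf 1_P(g^{-t}p)-\mathbf 1_P(g^{-t}p')\big)\geq\gamma^{i-1}\Big(1-\frac\gamma{1-\gamma}\Big)\geq\frac{1-2\gamma}{1-\gamma}\,\gamma^{j}.
\]
The function $U_{k,P}$ is Lipschitz on $\{d(\cdot,\Sigma_k)\geq1/l\}$, so the middle term has norm at most $C\rho$. The event in \eqref{prob} therefore confines $v$ to a ball of radius $C\rho\gamma^{-j}$. This proves the claim.

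Write $j=\sigma\tau$. Then
\[
e^{-hj}\min\{1,(\rho\gamma^{-j})^{s-1}\}=\rho^{F(\sigma)},\qquad
F(\sigma)=h\sigma+(s-1)\max\{0,1-\theta\chi\sigma\}.
\]
The function $F$ is affine on $[0,1/(\theta\chi)]$ and increasing afterwards. Its minimum on $[1/\chi,\infty)$ is thus attained at $1/\chi$ or at $1/(\theta\chi)$, and equals $D-u$. Its slope never exceeds $h$. So in the range \eqref{jlow} we have $F(\sigma)\geq D-u-h\eta/\chi^2-C/\tau$. Multiplying \eqref{count} by \eqref{prob} and summing over $j$ and $p$, we obtain
\[
\mathbb E\,\mathcal N_\tau\leq Cn\,e^{4nh}\rho^{D-h\eta/\chi^2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{pairs}
\mathcal N_\tau\leq e^{4nh}\rho^{D-h\eta/\chi^2-\eta}\quad\text{for all large }\tau .
\end{equation}
We fix parameters for which \eqref{pairs} holds for each of the countably many triples $(k,l,\eta)$.

\smallskip
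{\it Step 4. Proof of {\rm(b)}.}
If $K_i=X$, we replace it by a proper compact invariant subset of entropy greater than $h-1/i$. So we may assume that every $K_i$ is proper. Choose ergodic measures $\nu_i$ on $K_i$ with entropies tending to $h$. Then $\nu_i\to m$. Since $\log\|Dg|_{E^s}\|$ is continuous on $X$, the negative exponent of $\nu_i$ tends to $-\chi$.

Fix a rational $\eta>0$. For all large $i$, the measure $\nu=\nu_i$ satisfies \eqref{null}, has entropy greater than $h-\eta$, and has negative exponent greater than $-\chi-\eta$. The set $K_i$ misses some $O_k$. By Birkhoff's theorem and the two-sided Shannon--McMillan--Breiman theorem, there is $l$ such that
\[
Z=\{p\in K_i\cap G(k,l,\eta):\ \nu(R_n(p))\leq l\,e^{-2n(h-\eta)}\text{ for all }n\geq1\}
\]
has positive $\nu$-measure. Note that $Z\subset K_i\setminus Q$.

If two points of $Z$ have $\Phi$-images at distance at most $\rho$, then the representatives of their cylinders form a pair counted by $\mathcal N_\tau$. So for large $\tau$, \eqref{pairs} gives
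\begin{align*}
(\nu\times\nu)\{(p,p')\in Z\times Z:\ d(\Phi(p),\Phi(p'))\leq\rho\}
&\leq l^2e^{-4n(h-\eta)}\mathcal N_\tau\\
&\leq l^2\rho^{D-\kappa\eta},
\end{align*}
where $\kappa=4J+1+h/\chi^2$. Proposition \ref{basic}(2) yields $\dim_H\Phi(Z)\geq D-\kappa\eta$. Since $\kappa$ does not depend on $\eta$, (b) follows.
\end{proof}

The next lemma transfers this to a diffeomorphism. Let $B$ be the open unit ball of $\R^{s-1}$, let $V$ be a trapping region for $X$, and let $V^\circ$ be either $V$ or $V\setminus Q$.

\begin{Lem}\label{transfer}
Let $\phi$ be given by Proposition \ref{graph}, with $\varepsilon'<\varepsilon(D-u-h/\chi)$ and $\sup|\phi|<1-\gamma$. Suppose that $\mathcal V=V^\circ\times B$ is smoothly embedded as an open subset of a closed manifold $M$, and that $f$ is a $C^2$ diffeomorphism of $M$ with
\[
f(p,y)=(g(p),\gamma y+\phi(p))\quad\text{on }\mathcal V .
\]
Then $\mu=\Phi_*m$ is an $\varepsilon$-extremal ergodic hyperbolic SRB measure. Its negative exponents are $-\theta\chi$, with multiplicity $s-1$, and $-\chi$. Moreover $D_0(\mu)=u+h/\chi$ and $\dim_L\mu=D$.
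\end{Lem}

\begin{proof}
We have $f(\mathcal V)\subset\mathcal V$, and $\mathcal G=\bigcap_{n\geq0}f^n(\mathcal V)$ equals $\Phi(X\cap V^\circ)$. On this set $\Phi$ conjugates $g$ to $f$, so $\mu$ is ergodic with entropy $h$.

The metric of $M$ and the product metric are comparable on compact subsets of $\mathcal V$. They therefore give the same Hausdorff dimensions and, by recurrence, the same Lyapunov exponents. Since $Df$ is block triangular, the exponents of $\mu$ are those of $m$ together with $s-1$ copies of $\log\gamma=-\theta\chi$. The positive ones have sum $h$, so $\mu$ is SRB by Theorem \ref{LYthm}. The values of $D_0(\mu)$ and $\dim_L\mu$ follow from the definitions and from $h\leq\chi$.

The iterates of the set $\Phi(Y)$ of Proposition \ref{graph}(a) cover a set of full $\mu$-measure. Hence $\dim_H\mu\leq D_0(\mu)+\varepsilon'$, which gives (i).

Let $\Lambda_n$ approximate $\mu$ in entropy, with measures $\nu_n$. As $\mathcal V$ is open, $\nu_n(\mathcal V)>0$ for large $n$. Ergodicity then gives $\nu_n(\mathcal G)=1$. Let $K_n$ be the closure in $X$ of $\Phi^{-1}(\Lambda_n\cap\mathcal G)$. Then $K_n$ is invariant, $\Phi(K_n\setminus Q)\subset\Lambda_n$, and $\htop(g|_{K_n})\geq h_{\nu_n}(f)\to h$. Proposition \ref{graph}(b) gives (ii).
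\end{proof}

\begin{Rem}\label{slices}
For these $f$ and $\mu$, the conclusion of (ii) also holds for any sequence as in the first main theorem of \cite{WQC}. This means hyperbolic sets $\Lambda_n$ that carry ergodic measures $\nu_n\to\mu$ and whose unstable slices have dimension tending uniformly to $u$.

To see this, take $n$ large and a $\nu_n$-typical point $x=\Phi(p)$. Its backward orbit returns infinitely often to a compact subset of $\mathcal V$, so $W^u(x)\subset\mathcal G$. Vertical vectors grow under backward iteration, so $W^u(x)$ projects immersively into $W^u(p)$. Thus $\dim_H(K_n\cap W^u(p))\to u$, with $K_n$ as above.

Now let $K\subset X$ be compact and invariant, and put $\ell=\log\Lip(g)$. Covering by Bowen balls and using (B2), we see that the $\delta e^{-j\ell}$-neighborhood of $K\cap W^u_{\rm loc}(p)$ in its leaf has volume at most $e^{j(\htop(g|_K)-h+o(1))}$. Hence
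\[
\dim_H(K\cap W^u(p))\leq u-(h-\htop(g|_K))/\ell .
\]
It follows that $\htop(g|_{K_n})\to h$, and Proposition \ref{graph}(b) applies.
\end{Rem}

\subsection{Proof of Theorem \ref{B}}
Let $(g,X,\{q\})$ be the Plykin base of Section \ref{examples}, and put $c_0=h/\chi$ and $s=d-1$. Replacing $g$ by an iterate does not change $c_0$, and allows us to assume that $\gamma=e^{-\theta\chi}<1/2$. We use a metric that is Euclidean in the chart \eqref{linear}, so that $\|Dg^{-1}\|=L$ near $q$.

In this chart write $p=\varrho\omega$ with $\varrho>0$ and $\omega\in S^1$, and put $t=-1/\log\varrho$. Attach the circle $\{t=0\}$ to $S^2\setminus\{q\}$, with $(t,\omega)$ as collar coordinates. The resulting surface is a closed disc, which we identify with the unit disc $\mathbb D\subset\R^2$. With $T=\operatorname{diag}(L,L^{-1})$, the map $g$ becomes
\[
(t,\omega)\longmapsto\Big(\frac{t}{1-t\log|T\omega|},\ \frac{T\omega}{|T\omega|}\Big),
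\]
and $g^{-1}$ has the same form with $T^{-1}$ in place of $T$. So $g$ extends to an orientation preserving $C^\infty$ diffeomorphism $\hat g$ of $\mathbb D$.

We claim that every smoothing $\phi=\sum_n\phi_n$, extended by zero outside the open disc, is $C^\infty$ on $\R^2$. By Lemma \ref{smooth}(4), each $\phi_n$ vanishes near $\partial\mathbb D$, and for large $n$ we have $\varrho\asymp L^{-n}$ and $t\asymp1/n$ on its support. The vector fields $\varrho\partial_\varrho$ and $\partial_\omega$ are linear. So by Lemma \ref{smooth}(1), applying any $k$ of them to $\phi_n$ gives a function bounded by $C_k\gamma^n$. Since $\partial_t=t^{-2}\varrho\partial_\varrho$, the $C^k$ norm of $\phi_n$ on $\mathbb D$ is $O(n^{2k}\gamma^n)$. This is summable in $n$ for every $k$, which proves the claim.

An orientation preserving embedding of a closed ball into Euclidean space of the same dimension extends to a compactly supported diffeomorphism \cite[Chapter 8]{Hir}. We apply this first to $\hat g$. We then apply it to the product of the extension with $y\mapsto\gamma y$, restricted to a large ball of $\R^2\times\R^{d-2}$. This gives a compactly supported diffeomorphism $f_0$ of $\R^d$ that equals $(\hat g(p),\gamma y)$ on $\mathbb D\times\overline B$.

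Let $\xi$ be a smooth compactly supported function on $\R^{d-2}$ equal to $1$ on $\overline B$. Apply Proposition \ref{graph} with $\varepsilon'$ as in Lemma \ref{transfer}. Choose the $b_i$ so small that $\phi$ converges in $C^\infty(\R^2)$ and has small $C^1$ norm. Then
\[
f(p,y)=f_0(p,y)+(0,\xi(y)\phi(p))
\]
is a compactly supported $C^\infty$ diffeomorphism of $\R^d$. We transplant it into a chart of $M$ and extend it by the identity.

Lemma \ref{transfer}, with $V^\circ=V\setminus\{q\}$, provides the measure $\mu$. If $\theta\leq c_0/(d-2)$, then \eqref{D} gives $\dim_L\mu-D_0(\mu)=(1-\theta)(s-1)=\Delta(\mu)$. The last assertion now follows from (i), (ii) and the upper bound in Theorem \ref{A}. \qed

\subsection{Proof of Theorem \ref{C}}
We need a base whose contraction is much stronger on average than it is near $Q$.

\begin{Lem}\label{strong}
For each $u\geq1$ there is $L>1$ with the following property. There are bases on $\T^{u+1}$ with $\|Dg^{-1}\|\leq L$ near $Q$ and with $\chi$ arbitrarily large.
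\end{Lem}

\begin{proof}
Let $(g_0,X_0,Q)$ be the DA base of Section \ref{examples}. After passing to an iterate, we may assume that $\|Dg_0|_{E^s}\|<1$ on the closure of a trapping region $V$. Put $L=\max\|Dg_0^{-1}\|$.

Choose $p_0\in X_0\setminus Q$ and linear coordinates $(x,z)\in\R^u\times E^s$ centered at $p_0$. Replacing $V$ by $g_0^n(V)$ with $n$ large, we may assume by (B1) that the component of $p_0$ in $V\cap\{x=0\}$ is a short interval far from $Q$. Its endpoints lie outside the compact set $g_0(\overline V)$. So there are a small closed ball $S\subset\R^u$ around $0$ and compact intervals $I'$ and $I$, with $0\in I'\subset\operatorname{int}I$, such that
\[
\Pi=S\times I\subset V\setminus Q,\qquad g_0(\overline V)\cap\Pi\subset S\times I' .
\]

Take smooth functions $\xi_1(x)\geq0$ and $\xi_2(z)$ supported in the interiors of $S$ and $I$, with $\xi_1(0)>0$ and $\xi_2=1$ near $I'$. Let $c_t$ be the flow of $-\xi_1(x)\xi_2(z)z\,\partial_z$, and put $g_t=c_t\circ g_0$ for $t\geq0$. On $S\times I'$ we have $c_t(x,z)=(x,e^{-t\xi_1(x)}z)$, and $c_t$ is the identity outside $\Pi$. It follows that $g_t(\overline V)\subset V$, that $g_t-A$ takes values in $E^s$, and that $Dg_t$ contracts $E^s$ on $\overline V$. Therefore $X_t=\bigcap_ng_t^n(V)$ is a hyperbolic attractor satisfying (B2).

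By structural stability there is a continuous family of conjugacies $H_t:X_0\to X_t$ with $H_0=\mathrm{id}$. Near $Q$ we have $g_t^{\pm1}=g_0^{\pm1}$. So $H_t$ is the identity on $Q$, by uniqueness of the continuation, and $\|Dg_t^{-1}\|\leq L$ near $Q$. The stable foliation is still linear, and conjugacy preserves (B3) and the rest of (B1). Thus $(g_t,X_t,Q)$ is a base, and its measure of maximal entropy is $m_t=(H_t)_*m_0$.

Lift $H_t(p)-p$ to $\R^{u+1}$ continuously in $t$, and let $w_t(p)$ be its component in the unstable space of $A$. This function is bounded and satisfies $w_t\circ g_0=Aw_t$, so it vanishes. Hence $H_t$ moves points along stable lines. Since $X_t\cap\Pi\subset S\times I'$ for every $t$, it maps $X_0\cap\Pi$ into $\Pi$ and preserves the coordinate $x$ there. Consequently
\[
\chi_t=-\int\log\|Dg_t|_{E^s}\|\,dm_t\geq t\int_\Pi\xi_1\,dm_t\geq t\int_\Pi\xi_1\,dm_0 .
\]
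The last integral is positive because $m_0$ has full support, so $\chi_t\to\infty$.
\end{proof}

Choose a base from Lemma \ref{strong} with $\chi$ so large that $\gamma=e^{-\theta\chi}$ satisfies $\gamma<1/2$ and $\gamma L^r<1$. Then every smoothing is of class $C^r$. Apply Proposition \ref{graph} with $\varepsilon'$ as in Lemma \ref{transfer}, and with the $b_i$ so small that $\phi$ has small $C^r$ norm.

Let $c$ be a $C^\infty$ diffeomorphism of $\T^{s-1}$ that reads $y\mapsto\gamma y$ on a neighborhood of $\overline B$ in some chart. Let $\xi$ be a smooth function supported in that neighborhood and equal to $1$ on $\overline B$. Then
\[
f(p,y)=(g(p),\,c(y)+\xi(y)\phi(p))
\]
is a $C^r$ diffeomorphism of $\T^{u+s}$. The set $V\times B$ is a trapping region with maximal invariant set $\Phi(X)$. On this set $f$ is conjugate to $g|_X$, and $Df$ is block triangular with diagonal blocks $Dg$ and $\gamma\,\mathrm{Id}$. So $\Phi(X)$ is a mixing uniformly hyperbolic attractor. Lemma \ref{transfer}, with $V^\circ=V$, shows that its SRB measure has the required properties. \qed

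\end{document}
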